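\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\End}{End}
\allowdisplaybreaks

\begin{document}

\title{The Addition Formulae with Arbitrary Shifts\\
for Genus $g$ Hyperelliptic $\wp$ Functions\\
and\\
the SO($g+1,g$) Lie Group Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi, Shigemoto and Tsukioka found that half-period shifts of the genus two
$\wp$ functions are given by order two elements of the projective Sp(4) group,
and they expected a continuous group behind this. Laga and Thorne later
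obtained the half-period matrices in every genus. In this study, we treat
arbitrary shifts, in every genus. We prove a closed formula, with its exact
constant, for the products of the $2^g$ Kummer coordinates of $u+v$ with those
of $u-v$. We also embed the half-period matrices in a continuous family of
order two matrices. These matrices realize the addition law, satisfy an
exchange relation, and generate the identity component of SO($g+1,g$), which is
Sp(4,$\R$)/$\Z_2$ for $g=2$.
\end{abstract}

\section{Introduction}

The addition formula of the trigonometric functions is the multiplication law
of the rotation group. We ask which Lie group plays a similar role for the
hyperelliptic functions, and how it enters their addition formula.

For genus two, a half-period shift acts projectively on
$(\wp_{22},\wp_{21},\wp_{11},1)$ \cite{Baker,BEL}. Hayashi, Shigemoto and
Tsukioka \cite{HST1} observed that these $4\times4$ matrices have order two and
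preserve a symplectic form up to a factor. They suggested that a continuous
Sp(4,$\R$) structure exists. In \cite{HST2} they found an SO(3,2) invariant
quadratic form, by using transformations which change the curve.

For general genus, the vector above becomes a pure spinor $\psi(u)$ with $2^g$
components, which gives the Kummer embedding. Van Geemen \cite{vG} proved that
the Kummer variety lies in the spinor variety. Laga and Thorne \cite{LT} made
this explicit, and they derived the half-period matrices and the duplication
formula for all $g$. For an arbitrary shift $v$, the corresponding problem is to
express $\psi(u+v)\otimes\psi(u-v)$ in terms of $u$ and $v$. It was solved by
Flynn \cite{Flynn} for $g=2$ and by Stoll \cite{Stoll} for $g=3$, and
F\"urst \cite{Furst} has studied $g=4$. To our knowledge, no formula in terms of
the coefficients of the curve was available for general $g$. Riemann's formulae
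solve the problem in theta coordinates \cite{LR}, but they require a theta
structure. The addition law of \cite{BL} uses the non-linear coordinates
$\wp_{gi},\wp_{ggi}$.

We obtain three results for every curve $y^2=f(x)$ with $\deg f=2g+1$.
\begin{enumerate}
\item The tensor $\psi(u+v)\otimes\psi(u-v)$ is an explicit sum of $g+1$ terms,
each built from two determinants (Theorem 1).
\item The spinors $\psi(u\pm v)$ are the extreme eigenvectors of an explicit
element of the Lie algebra so($2g+1$) (Theorem 2).
\item The shift by any point of the curve is given by an order two element of
SO($2g+1$). These elements satisfy an exchange relation and generate the
group. At the branch points they become the half-period matrices (Theorem 3).
\end{enumerate}
The third result gives a precise form to the expectation of \cite{HST1}, with
the curve kept fixed.

The sections are arranged as follows. Section 2 treats the Weierstrass $\wp$
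function as a model. Section 3 reviews the Jacobi inversion problem and the
spinor $\psi(u)$. In section 4, we prove the addition formula for an arbitrary
shift. In section 5, we construct the continuous Lie group structure and recover
the matrices of \cite{HST1}. Section 6 contains the summary and discussions.

\section{The addition formula for the Weierstrass $\wp$ function}

Let $f=x^3+f_1x+f_0$, and let $u,v$ correspond to the points $(p,y_1)$,
$(q,y_2)$ of $y^2=f(x)$. For $p_\pm=\wp(u\pm v)$, the classical formulae are
\[
(p-q)^2p_\pm=N\mp2y_1y_2,\qquad (p-q)^2p_+p_-=M,
\]
with $N=(p+q)(pq+f_1)+2f_0$ and $M=(pq-f_1)^2-4f_0(p+q)$.
Put $\varphi_u=2x^2+2px+f_1-p^2$, and define $\varphi_v$ in the same way. Then
\[
\varphi_u\varphi_v\equiv-2(p-q)^2\left(x^2+f_1/2\right)-2Nx+M \pmod f .
\]
We represent $x^2+f_1/2$, $x$ and $1$ by the basis
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
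$\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&0\\2&0\end{smallmatrix}\right)$
of sp(2), and denote this representation by a hat. The classical formulae then
combine into
\begin{equation}
4y_1y_2+\widehat{\varphi_u\varphi_v}
=-2(p-q)^2\begin{pmatrix}1\\p_+\end{pmatrix}\begin{pmatrix}-p_-&1\end{pmatrix}.
\label{g1}
\end{equation}
Each term on the left is built from a function of $u$ and the same function of
$v$. We shall show that this structure persists in every genus.

\section{The Jacobi inversion problem and the spinor}

\subsection{The genus $g$ hyperelliptic $\wp$ functions}

We work over an algebraically closed field $\K$ of characteristic different
from two. Consider the curve
\[
y^2=f(x)=\sum_{r=0}^{2g+1}f_rx^r=\prod_{i=1}^{2g+1}(x-e_i)
\]
with distinct $e_i$. Let $\iota$ be the involution $y\mapsto-y$, and let
$B_i=(e_i,0)$. At $\infty$ we use the local parameter $\tau$ with $x=\tau^{-2}$
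and $y=\tau^{-2g-1}(1+\cdots)$. Let $J$ be the Jacobian, let
$\Theta=\{[P_1+\dots+P_{g-1}-(g-1)\infty]\}$, and let $\Omega_i=[B_i-\infty]$.
``Generic'' means belonging to a dense Zariski open set.

A point $u\in J\setminus\Theta$ is $[D-g\infty]$ for a unique divisor
$D=\{U(x)=0,\ y=V(x)\}$. Here
\[
f=V^2+UW,\qquad \deg V<g,
\]
and $U$, $W$ are monic of degrees $g$, $g+1$ \cite{Mumford}. Put
\begin{align*}
R(x,z)&=U(x)W(z)+W(x)U(z)+2V(x)V(z),\\
F(x,z)&=\sum_{i=0}^gx^iz^i\bigl(2f_{2i}+f_{2i+1}(x+z)\bigr).
\end{align*}
Both are symmetric and equal $2f(x)$ at $z=x$. Hence we may define
$\wp_{ij}(u)$ by
\begin{equation}
F(x,z)-R(x,z)=(x-z)^2\sum_{i,j=1}^g\wp_{ij}\,x^{i-1}z^{j-1}.
\label{wp}
\end{equation}
For $\K=\C$ these are the Kleinian functions
$-\partial_i\partial_j\log\sigma$ of the curve $Y^2=4f(x)$, and
$2V=\sum_i\wp_{ggi}x^{i-1}$ \cite{BEL}. For $0\le i,j\le g-1$ we write
\[
\pi_j=\wp_{g,j+1},\qquad A_{ij}=\wp_{i,j+1}-\wp_{i+1,j},
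\]
where $\wp$ with an index $0$ is zero. The coefficient of $x^{g+1}$ in
Eq.(\ref{wp}) gives $U=x^g-\sum_j\pi_jx^j$.

\subsection{The spin representation}

This subsection follows \cite{LT}, with a different normalization. On
$E=\K[x]/(f)$ we use the form
\[
\langle h,h'\rangle=\sum_i\frac{h(e_i)h'(e_i)}{f'(e_i)},
\]
which is the coefficient of $x^{2g}$ in $hh'$ mod $f$. Put
\[
m_j=\sum_{r\ge2j+2}f_rx^{r-1-j}+\tfrac12f_{2j+1}x^j\qquad(0\le j\le g-1).
\]
In the basis $1,\dots,x^g,m_0,\dots,m_{g-1}$, the only non-zero products are
$\langle x^j,m_j\rangle=\langle x^g,x^g\rangle=1$ \cite[\S2.1]{LT}. Thus the
signature is $(g+1,g)$ when $f$ is real.

Let $\Sm$ be the Grassmann algebra on $\theta_0,\dots,\theta_{g-1}$. We let
$h\in E$ act on $\Sm$ by the operator $\hat h$, where
\[
\widehat{x^j}=2\theta_j,\qquad \hat m_j=\partial/\partial\theta_j\quad(j<g),
\qquad \widehat{x^g}=-(-1)^{\deg}.
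\]
Then $\hat h\hat h'+\hat h'\hat h=2\langle h,h'\rangle$.

Let $\varepsilon_i\in E$ satisfy $\varepsilon_i(e_j)=\delta_{ij}$. The ordered
products of an even number of distinct $\hat\varepsilon_i$ form a basis of
$\End\Sm$. For an antisymmetric polynomial $Z(x_1,\dots,x_k)$ we define
\[
[Z]=\sum_{i_1<\dots<i_k}Z(e_{i_1},\dots,e_{i_k})\,
\hat\varepsilon_{i_1}\cdots\hat\varepsilon_{i_k}.
\]
This is the standard map from $\bigwedge^kE$ to the Clifford algebra. It sends
$h_1\wedge\dots\wedge h_k=\det(h_a(x_b))$ to $\hat h_1\cdots\hat h_k$ when the
$h_a$ are mutually orthogonal. By expanding $Z$ in the basis $x^j,m_j$, one
computes $[Z]$ over $\Z[\frac12][f_0,\dots,f_{2g}]$, without using the roots $e_i$.

Put $\psi_0=\theta_0\cdots\theta_{g-1}$. Let $\beta(s,s')$ be the coefficient of
$\psi_0$ in $s^\dagger s'$, where
$(\theta_{i_1}\cdots\theta_{i_k})^\dagger=(-1)^{gk}\theta_{i_k}\cdots\theta_{i_1}$.
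The form $\beta$ is non-degenerate, and
\[
\beta(\hat hs,s')=(-1)^g\beta(s,\hat hs'),\qquad
\beta(s,s')=\epsilon\,\beta(s',s),\qquad \epsilon=(-1)^{g(g+1)/2}.
\]
The number $\beta(s,\psi_0)$ is the constant term of $s$. We write
$s\boxtimes s'$ for the operator $s''\mapsto\beta(s',s'')\,s$.

Each isotropic $g$-dimensional subspace $\mathcal F\subset E$ annihilates exactly
one line of $\Sm$, spanned by its pure spinor $\psi_{\mathcal F}$. We use two
consequences.
\begin{itemize}
\item[(S1)] If $\hat hT=0$ for all $h\in\mathcal F$ and $T\hat h'=0$ for all
$h'\in\mathcal F'$, then $T$ is a multiple of
$\psi_{\mathcal F}\boxtimes\psi_{\mathcal F'}$.
\item[(S2)] Let $\langle w,w\rangle\ne0$, and let $r_w$ be the reflection in $w$.
Conjugation by $\hat w$ acts on $E$ as $-r_w\in{\rm SO}(E)$, and
$\hat w\psi_{\mathcal F}$ is the pure spinor of $r_w\mathcal F$.
\end{itemize}

The spinor of the $\wp$ functions is
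\begin{equation}
\psi(u)=\Bigl(1+\sum_j\pi_j\theta_j\Bigr)
\exp\Bigl(\sum_{i<j}A_{ij}\theta_i\theta_j\Bigr),
\label{psi}
\end{equation}
where the exponential means the generating function of the Pfaffians of $A$.
For $g=2$ we have
$\psi=1+\wp_{21}\theta_0+\wp_{22}\theta_1-\wp_{11}\theta_0\theta_1$.

\subsection{The isotropic subspace attached to $u$}

Let $\LL(Z)$ be the space of functions $h$ on the curve with
${\rm div}\,h+Z\ge0$. Represent $u\in J$ by a degree zero divisor $X$ which
avoids the $B_i$, and put
\[
H_n(X)=\LL(X-\iota X+n\infty).
\]
Since $[X-\iota X]=2u$, we have $H_{g-1}(X)=0$ exactly when $2u\notin\Theta$.

For a function $h$ regular at the $B_i$, define $\bar h\in E$ by
$\bar h(e_i)=h(B_i)$. The space $H_{2g-1}(X)$ has dimension $g$. The map
$h\mapsto\bar h$ is injective on it, because a non-zero section has only $2g-1$
zeros. Let $\mathcal F_u$ be the image. Replacing $X$ by $X+{\rm div}\rho$
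multiplies $H_n$ by $\iota^*\rho/\rho$, which is $1$ at each $B_i$. So
$\mathcal F_u$ depends only on $u$. We have $\mathcal F_{-u}=\mathcal F_u$, and
$\mathcal F_0$ has the pure spinor $\psi_0$.

We use the following theorem of Laga and Thorne \cite{LT}.
\emph{The space $\mathcal F_u$ is isotropic, and $u\mapsto\psi_{\mathcal F_u}$ is
the morphism $J\to\mathbb P(\Sm)$ of the linear system $|2\Theta|$. It embeds
$J/\{\pm1\}$.}

We need an explicit basis of $H_{2g-1}$. Put $\chi=(y+V(x))/U(x)$ and
\begin{align}
a(x,z)&=\frac{U(x)V(z)-V(x)U(z)}{x-z},\notag\\
c(x,z)&=\frac{W(x)U(z)-U(x)W(z)}{x-z}-U(x)U(z),\notag\\
\sum_{j=0}^{g-1}\Phi_jz^j&=c(x,z)-2\chi\,a(x,z),\label{Phi}\\
\sum_{j=0}^{g-1}\varphi_j(x)z^j&=\frac{2f(x)-R(x,z)}{x-z}-U(x)U(z).\label{phi}
\end{align}
The polynomials $a$ and $c$ have degree less than $g$ in each variable.

\begin{lemma}
For $u\notin\Theta$, the $\varphi_j$ form a basis of $\mathcal F_u$, and $\psi(u)$
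is its pure spinor. If no $U(e_i)$ vanishes, the $\Phi_j$ form a basis of
$H_{2g-1}(D-g\infty)$, and $\bar\Phi_j=\varphi_j$.
\end{lemma}

\begin{proof}
The function $\chi$ lies in $\LL(D+\infty)$ and satisfies
$U\chi^2-2V\chi-W=0$. This equation gives
\[
\frac{c-2\chi a}{U(x)}=\frac{U(z)\chi^2-2V(z)\chi-W(z)}{x-z}-U(z).
\]
It also shows that the right-hand side is a polynomial in $x,z,\chi$ of degree two
in $\chi$. Hence the finite poles of $\Phi_j$ are bounded by $D-\iota D$. By
Eq.(\ref{Phi}), its pole at $\infty$ has order at most $2g-1$. Therefore
$\Phi_j\in H_{2g-1}$.

At $B_i$ we have $U\chi=V$ and $U\chi^2=-W$. Substitution gives
$\bar\Phi_j=\varphi_j$.

Direct division gives $(2f(x)-F(x,z))/(x-z)=x^gz^g+2\sum_jm_j(x)z^j$. Combining
this with Eq.(\ref{wp}), we obtain
\begin{equation}
\varphi_j=2m_j+2\pi_jx^g+\sum_{i<g}(A_{ij}-\pi_i\pi_j)x^i .
\label{phij}
\end{equation}
So the $\varphi_j$ are independent, and both bases follow when no $U(e_i)$
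vanishes. The statement on $\mathcal F_u$ extends to all $u\notin\Theta$ by
continuity.

Finally write $\psi=(1+\varpi)e^Q$ as in Eq.(\ref{psi}), and put
$A_j=\sum_iA_{ij}\theta_i=-\partial Q/\partial\theta_j$. The three terms of
$\hat\varphi_j\psi/2$ are $e^Q$ times
\[
\pi_j-(1-\varpi)A_j,\qquad-\pi_j(1-\varpi),\qquad(1-\varpi)A_j-\pi_j\varpi .
\]
Their sum is zero.
\end{proof}

It follows that $\psi=\Psi/\Psi_\emptyset$, where $\Psi$ is a nowhere vanishing
section of $\Sm\otimes\mathcal O(2\Theta)$ and $\Psi_\emptyset$ is its constant
term. Since $\Psi_\emptyset$ has no zero outside the irreducible divisor
$\Theta$, its divisor is $2\Theta$.

The next lemma is a form of the sigma function addition formula of Baker and of
Buchstaber, Enolski and Leykin \cite{Baker,BEL}; see also \cite{AG}. Let
$\Theta_\pm\subset J\times J$ be the divisor $u\pm v\in\Theta$.

\begin{lemma}
On $(J\setminus\Theta)^2$, the function $\beta(\psi(u),\psi(v))$ has the divisor
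$\Theta_++\Theta_-$.
\end{lemma}

\begin{proof}
The pairing $\beta(\Psi(u),\Psi(v))$ is a section of
$\mathcal O(2\Theta)\boxtimes\mathcal O(2\Theta)\cong\mathcal O(\Theta_++\Theta_-)$.
It is non-zero because $\beta(\psi(u),\psi_0)=1$. Since $\psi$ is even, it
suffices to show that it vanishes when $u-v\in\Theta$.

Let $X,X'$ represent $u,v$. Choose non-zero $s\in\LL(X-X'+(g-1)\infty)$ and
$t\in\LL(X+X'+g\infty)$, and a function $\rho$ with divisor $X+\iota X$. Then
$\rho st\in H_{2g-1}(X)$ and $\rho(\iota^*s)t\in H_{2g-1}(X')$ have the same values
at the $B_i$. So there is a non-zero $h\in\mathcal F_u\cap\mathcal F_v$. Choose
$h'$ with $2\langle h,h'\rangle=1$. Then $\Psi(v)=\hat h\hat h'\Psi(v)$, and
$\beta(\Psi(u),\Psi(v))=\pm\beta(\hat h\Psi(u),\hat h'\Psi(v))=0$.
\end{proof}

\section{The addition formulae for an arbitrary shift}

\subsection{The addition formula for the spinor}

Put $b_{2r}=x^r$ and $b_{2r+1}=x^r\chi$, so that $b_n=\tau^{-n}+\cdots$. Write
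$\Phi_j=\sum_{n=0}^{2g-1}\Phi_{j,n}b_n$. Thus $\Phi_{j,2r}$ and $\Phi_{j,2r+1}$ are
the coefficients of $x^rz^j$ in $c$ and in $-2a$.

We define antisymmetric polynomials $d_k(u)=d_k(u;x_1,\dots,x_k)$. For
$0\le k\le g$, we use the $g\times g$ determinant
\begin{equation}
d_k(u)=\det\bigl(\Phi_{j,2g-1},\dots,\Phi_{j,g+k},\
\varphi_j(x_1),\dots,\varphi_j(x_k)\bigr)_{0\le j\le g-1}.
\label{dk1}
\end{equation}
For $k\ge g$, we use the $k\times k$ determinant
\begin{equation}
d_k(u)=\det\bigl(\ell_m(x_n)\bigr),\qquad
(\ell_1,\ell_2,\dots)=(\varphi_0,\dots,\varphi_{g-1},U,V,xU,xV,x^2U,\dots).
\label{dk2}
\end{equation}
Let $\Delta_k=\prod_{m<n}(x_m-x_n)$. Then $d_k(u)d_k(v)/\Delta_k$ is again an
antisymmetric polynomial. We put
\[
\Gamma(u,v)=\sum_{k=0,2,\dots,2g}\left[\frac{d_k(u)\,d_k(v)}{\Delta_k}\right].
\]
The entries of this $2^g\times2^g$ matrix are universal polynomials over
$\Z[\frac12]$ in the coefficients of $U,V,W$ at $u$ and at $v$.

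\begin{theorem}
For every $g\ge1$ and all $u,v\in J\setminus\Theta$,
\begin{equation}
\Gamma(u,v)=(-2)^g\,\beta\bigl(\psi(u),\psi(v)\bigr)^2\;
\psi(u+v)\boxtimes\psi(u-v),
\label{main}
\end{equation}
where the right-hand side is extended by continuity to $u\pm v\in\Theta$. At
every such point $\Gamma(u,v)$ has rank one, and its image is the Kummer point
of $u+v$.
\end{theorem}

Applying Eq.(\ref{main}) to $\psi_0$ gives $\psi(u+v)$, and hence all
$\wp_{ij}(u+v)$. The case $u=v$ gives the duplication formula. For $\K=\C$ we may
take $\Psi=\sigma^2\psi$. Then the theorem says that
$\sigma(u)^4\sigma(v)^4\Gamma(u,v)$ is a constant multiple of
$\Psi(u+v)\boxtimes\Psi(u-v)$, and this form holds for all $u$ and $v$.

\subsection{The Lie algebra element}

Assume $2u\notin\Theta$. Then $H_{g-1}(X)=0$, so $\dim H_{g-1+k}(X)=k$ by the
Riemann--Roch theorem. We can therefore choose
\[
t_1=\tau^{-g}+\cdots\in H_g(X),\qquad t_2=\tau^{-g-1}+\cdots\in H_{g+1}(X),
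\qquad t_{m+2}=xt_m .
\]
Then $t_1,\dots,t_k$ is a basis of $H_{g-1+k}(X)$. The function $t_1$ is unique,
and $t_2$ is unique modulo $t_1$. For generic $u$ and $X=D-g\infty$, they are
obtained from the $\Phi_j$ by Cramer's rule, except that $t_2=U$ when $g=1$. We
put $\alpha_m=\bar t_m$.

\begin{lemma}
{\rm(a)} We have $t_1\iota^*t_2-t_2\iota^*t_1=2(-1)^{g+1}y$. Near $B_i$,
\[
\kappa_i:=\alpha_1(e_i)\,\iota^*t_2-\alpha_2(e_i)\,\iota^*t_1=(-1)^{g+1}y+O(y^2).
\]
{\rm(b)} For generic $u$ we have $d_0(u)\neq0$ and
\[
d_k(u;e_{i_1},\dots,e_{i_k})=\pm\,d_0(u)\det\bigl(\alpha_m(e_{i_n})\bigr)_{1\le m,n\le k},
\]
with a sign depending only on $g$ and $k$.
\end{lemma}

\begin{proof}
(a) The first expression is odd under $\iota$ and has no finite pole. Its leading
term at $\infty$ is $2(-1)^{g+1}\tau^{-2g-1}$, and this determines it. Near $B_i$
write $t_m=\alpha_m(e_i)+\dot t_my+\cdots$. The coefficient of $y$ in the first
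expression is $2(\dot t_1\alpha_2(e_i)-\dot t_2\alpha_1(e_i))$, which is twice the
coefficient of $y$ in $\kappa_i$.

(b) Let $M$ be the matrix which expresses the $\Phi_j$ in the basis
$t_1,\dots,t_g$. The coefficient of $b_n$ in $t_m$ is $1$ for $n=g-1+m$, and it is
$0$ for larger $n$. So Eq.(\ref{dk1}) becomes block triangular in this basis, and
$d_k=\pm\det M\,\det(\alpha_m(e_{i_n}))$. In particular $d_0=\pm\det M$.

The remaining entries $U,V,xU,\dots$ of Eq.(\ref{dk2}) are the values at the $B_i$
of $U,\ y+V,\ xU,\dots$. These functions lie in $H_{2g},H_{2g+1},H_{2g+2},\dots$
and have leading coefficient $1$. Hence the same conclusion holds for $k>g$.
\end{proof}

Assume also $2v\notin\Theta$, and use primes for the objects attached to $v$.
Define
\begin{equation}
\Lambda(x,z)=\frac{\bigl(\alpha_1(x)\alpha_2(z)-\alpha_2(x)\alpha_1(z)\bigr)
\bigl(\alpha'_1(x)\alpha'_2(z)-\alpha'_2(x)\alpha'_1(z)\bigr)}{x-z}.
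\label{Lambda}
\end{equation}
For generic $u,v$ it equals $d_2(u)d_2(v)/(\Delta_2\,d_0(u)d_0(v))$ modulo $f(x)$
and $f(z)$. This kernel is antisymmetric, so the operator
\[
(\Lambda h)(e_i)=\sum_{j\ne i}\frac{\Lambda(e_i,e_j)\,h(e_j)}{f'(e_j)}
\]
belongs to the Lie algebra so($E$).

\begin{theorem}
If $2u,2v\notin\Theta$, then $\Lambda$ acts as $+1$ on $\mathcal F_{u+v}$, as $-1$
on $\mathcal F_{u-v}$, and as $0$ on the line orthogonal to both. The matrix
$[\Lambda]$ multiplies the pure spinor of $u\pm v$ by $\pm g$.
\end{theorem}

\begin{proof}
Take $h\in H_{2g-1}(X+X')$ and fix $i$. We have
$\kappa_i\in\LL(\iota X-X+(g+1)\infty)$, and similarly for $\kappa_i'$. The finite
poles therefore cancel in the product, and
\[
h\kappa_i\kappa'_i\in\LL((4g+1)\infty).
\]
Write this product as $N_0(x)+yN_1(x)$, so that $\deg N_0\le2g$.

By Lemma 3(a), the product is $h(B_i)y^2+O(y^3)$ near $B_i$. Hence
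$N_0/(x-e_i)$ is a polynomial of degree at most $2g-1$, whose value at $e_i$ is
$h(B_i)f'(e_i)$. Its value at $e_j$ for $j\ne i$ is $-\Lambda(e_i,e_j)h(B_j)$. Every
polynomial $n$ of degree at most $2g-1$ satisfies $\sum_jn(e_j)/f'(e_j)=0$. This
gives
\[
h(B_i)=\sum_{j\ne i}\frac{\Lambda(e_i,e_j)\,h(B_j)}{f'(e_j)},
\]
that is, $\Lambda\bar h=\bar h$.

Replacing $v$ by $-v$ replaces $t'_m$ by $(-1)^{g-1+m}\iota^*t'_m$, and hence
$\Lambda$ by $-\Lambda$. So $\Lambda=-1$ on $\mathcal F_{u-v}$.

The two maximal isotropic spaces thus meet only in zero. They have dual bases
$p_a\in\mathcal F_{u+v}$ and $q_a\in\mathcal F_{u-v}$. The skew operator $\Lambda$
preserves the non-isotropic line orthogonal to them, so it vanishes there.
Therefore
\begin{equation}
\Lambda=\sum_{a=1}^gp_a\wedge q_a,\qquad
[\Lambda]=\sum_{a=1}^g(\hat p_a\hat q_a-1).
\label{pq}
\end{equation}
The operator $\hat p_a\hat q_a=2-\hat q_a\hat p_a$ is $2$ on the pure spinor of
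$u+v$, and it is $0$ on that of $u-v$.
\end{proof}

\subsection{The proof of Theorem 1}

\emph{Step 1: proportionality.} Let $u,v$ be generic. For a set $I$ of even size
$k$, Lemma 3(b) and Okada's identity (Appendix A) give
\[
\frac{d_k(u)\,d_k(v)}{\Delta_k}\bigg|_{(e_i)_{i\in I}}
=d_0(u)\,d_0(v)\,\Pf\bigl(\Lambda(e_i,e_j)\bigr)_{i,j\in I}.
\]
By Eq.(\ref{pq}), these Pfaffians are the coefficients of
$\prod_a(1+p_a\wedge q_a)$ in $\bigwedge E$. The planes spanned by $p_a,q_a$ are
mutually orthogonal, so
\[
\Gamma(u,v)=d_0(u)\,d_0(v)\prod_{a=1}^g\hat p_a\hat q_a .
\]
The product is annihilated by $\mathcal F_{u+v}$ on the left and by
$\mathcal F_{u-v}$ on the right. By (S1),
\begin{equation}
\Gamma(u,v)=C(u,v)\,\beta(\psi(u),\psi(v))^2\,\psi(u+v)\boxtimes\psi(u-v)
\label{C}
\end{equation}
for a non-zero rational function $C$.

\emph{Step 2: $C$ is constant.} By Lemma 2, the double poles of $\psi(u\pm v)$ are
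exactly cancelled in Eq.(\ref{C}). So the matrix multiplying $C$ is regular and of
rank one everywhere on $(J\setminus\Theta)^2$. Hence $C$ is regular there.

Let $k_0$ be the even one of $g$ and $g+1$. The polynomials
$\varphi_0,\dots,\varphi_{g-1},U$ have the distinct degrees $2g,\dots,g+1,g$. Thus
$d_{k_0}(u)\ne0$ in $\bigwedge^{k_0}E$, and so $\Gamma(u,u)\ne0$, for every
$u\notin\Theta$.

Suppose that $C$ vanishes on an irreducible divisor of $(J\setminus\Theta)^2$.
Every coefficient of $\Gamma$ in the basis of products of the $\hat\varepsilon_i$
is a function of $u$ times a function of $v$. So this divisor has the form
$Y\times(J\setminus\Theta)$ or $(J\setminus\Theta)\times Y$. It then contains a
point $(u,u)$, which is a contradiction.

The divisor of $C$ on $J\times J$ is therefore a combination of $\Theta\times J$
and $J\times\Theta$. Since $\Theta$ is ample, $C$ is constant.

\emph{Step 3: the value of $C$.} Put $\mu=2^g(-1)^{g(g-1)/2}$. We claim that
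\begin{equation}
[d_{k_0}(u)]=\mu\,\psi(u)\boxtimes\psi(u),\qquad
[\Delta_{k_0}]=\epsilon\mu\,\psi_0\boxtimes\psi_0 .
\label{top}
\end{equation}
We first prove this with $g$ in place of $k_0$. By (S1),
$[d_g]=\hat\varphi_0\cdots\hat\varphi_{g-1}$ is a multiple of
$\psi\boxtimes\psi$. By Eq.(\ref{phij}), the constant term of
$\hat\varphi_0\cdots\hat\varphi_{g-1}\psi_0$ is $\mu$, and this fixes the multiple.
Also $[\Delta_g]=2^g\theta_{g-1}\cdots\theta_0=\epsilon\mu\,\psi_0\boxtimes\psi_0$.

Now let $g$ be odd. By Eq.(\ref{phij}), $U$ is orthogonal to $\mathcal F_u$. So
$\hat U\psi$ is a multiple of $\psi$, and its constant term shows that
$\hat U\psi=-\psi$. Hence $[d_{g+1}]=-\hat U[d_g]=[d_g]$. Likewise
$[\Delta_{g+1}]=\widehat{x^g}[\Delta_g]=[\Delta_g]$. This proves Eq.(\ref{top}).

Let $\nu(v)$ be the coefficient of $\psi_0$ in $\psi(v)$. Then $\psi(v)/\nu(v)$ is
regular at $v=0$, with the value $\psi_0$. By Eq.(\ref{top}),
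$d_{k_0}(v)/\nu(v)^2$ has the value $\epsilon\Delta_{k_0}$ in $\bigwedge^{k_0}E$ at
$v=0$.

Divide Eq.(\ref{C}) by $\nu(v)^2$ and set $v=0$. The right-hand side becomes
$C\,\psi(u)\boxtimes\psi(u)=(C/\mu)[d_{k_0}(u)]$. The degree $k_0$ part of the
left-hand side becomes $\epsilon[d_{k_0}(u)]$. Therefore
$C=\epsilon\mu=(-2)^g$. \qed

\subsection{The sum-and-difference formula on the Kummer variety}

Replacing $u$ by $-u$ changes the signs of $V$ and $a$ only. Counting the affected
rows and columns gives $d_k(-u)=(-1)^{(k-k_0)/2}d_k(u)$ for even $k$. With
$\psi_\pm=\psi(u\pm v)$, Theorem 1 therefore yields
\begin{equation}
\sum_{k\equiv k_0\ ({\rm mod}\ 4)}\left[\frac{d_k(u)d_k(v)}{\Delta_k}\right]
=\frac{(-2)^g}{2}\,\beta(\psi(u),\psi(v))^2\,
\bigl(\psi_+\boxtimes\psi_-+\psi_-\boxtimes\psi_+\bigr).
\label{sym}
\end{equation}

The $d_k$ which occur here are polynomials in the $\wp_{ij}$ alone. Indeed, they
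are even in $V$. Moreover Eq.(\ref{wp}) expresses $U$, $W$ and $V(x)V(z)$
polynomially in the $\wp_{ij}$, as one sees by comparing the coefficients of
$x^{g+1}$ and $x^g$. So Eq.(\ref{sym}) is a formula on the Kummer variety.

By Eq.(\ref{top}), the term $k=k_0$ is biquadratic in $\psi(u)$ and $\psi(v)$. For
$g=2$ it is the only term, and we recover Flynn's biquadratic forms \cite{Flynn}
for quintic $f$, as the single sp(4) element $[d_2(u)d_2(v)/\Delta_2]$. For $g=3$
there is one further term $d_0(u)d_0(v)$, which accounts for the additional
function needed in \cite{Stoll}. For $g=1$ we have $d_0=-2V$, and
Eq.(\ref{main}) is Eq.(\ref{g1}).

\section{The continuous Lie group structure}

\subsection{The order two matrices for a general point of the curve}

Suppose that $\psi(u+v)\propto G\psi(u)$ for a matrix $G$ independent of $u$. Then
$\psi(u+v)\propto\psi(-u+v)$ for all $u$, which forces $2v=0$. Any continuous
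extension of the half-period matrices must therefore depend on $u$.

Let $P=(\xi,\eta)$ be a point of the curve with $\eta\ne0$. We write $u+P$ for
$u+[P-\infty]$. Assume $2u\notin\Theta$ and $2(u+P)\notin\Theta$, and choose $X$
avoiding $P$ and $\iota P$. We define
\begin{equation}
w(u,P)=\eta\,\frac{t_1(\iota P)\,\alpha_2(x)-t_2(\iota P)\,\alpha_1(x)}{x-\xi}\in E,
\qquad G(u,P)=\widehat{w(u,P)} .
\label{w}
\end{equation}
Up to a scalar, these do not depend on the choices made.

\begin{theorem}
{\rm(a)} The square of $G(u,P)$ is a non-zero scalar. Thus $G(u,P)$ represents an
order two element of ${\rm SO}(E)$. It satisfies
\[
\Psi(u+P)\propto G(u,P)\,\Psi(u).
\]
{\rm(b)} For generic $u,P,Q$, we have the exchange relation
\begin{equation}
G(u+P,Q)\,G(u,P)\propto G(u+Q,P)\,G(u,Q).
\label{exch}
\end{equation}
{\rm(c)} As a function of $P$, the vector $w(u,P)$ is regular at $B_i$, and
\[
w(u,B_i)=(-1)^{g+1}\frac{f(x)}{x-e_i},
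\]
which is independent of $u$.

\noindent{\rm(d)} For $\K=\C$, these elements generate ${\rm SO}(2g+1,\C)$. If all
$e_i$ are real, the elements with real $u$ and $P$ generate a subgroup of
${\rm SO}(g+1,g)$ which contains its identity component.
\end{theorem}

\begin{proof}
(a) Let $\mathcal M=\LL(X-\iota X+P+(2g-1)\infty)$. For $h\in\mathcal M$, put
\[
\res h=((x-\xi)h)(P),\qquad \val h=h(\iota P).
\]
The kernel of $\res$ is $H_{2g-1}(X)$. The kernel of $\val$ is
$H_{2g-1}(X+P-\infty)$. Their images in $E$ are $\mathcal F_u$ and
$\mathcal F_{u+P}$.

For $h,h'\in\mathcal M$, the function $(h\iota^*h'+h'\iota^*h)/2$ is rational in
$x$. It has degree at most $2g-1$ at infinity, and its only possible finite pole
is a simple one at $\xi$. We multiply it by $dx/f$ and sum the residues, to obtain
\begin{equation}
\langle\bar h,\bar h'\rangle=-\frac{\res h\,\val h'+\res h'\,\val h}{2\eta^2}.
\label{pair}
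\end{equation}

We have $w=\bar\omega$ for
\[
\omega=\eta\,\frac{t_1(\iota P)\,t_2-t_2(\iota P)\,t_1}{x-\xi}
\in\LL(X-\iota X+P+(g-1)\infty).
\]
Lemma 3(a) gives $\res\omega=2(-1)^g\eta^2\ne0$. Also $\val\omega\ne0$, since
otherwise $\omega\in H_{g-1}(X+P-\infty)=0$. Hence $\langle w,w\rangle\ne0$ by
Eq.(\ref{pair}).

For $h\in H_{2g-1}(X)$, Eq.(\ref{pair}) shows that $r_w\bar h$ is the image of
\begin{equation}
h-\frac{\val h}{\val\omega}\,\omega ,
\label{refl}
\end{equation}
which lies in the kernel of $\val$. Thus $r_w\mathcal F_u=\mathcal F_{u+P}$, and (a)
follows from (S2).

(b) The function $\omega$ has a pole of order less than $g$ at $\infty$. So
Eq.(\ref{refl}) sends $t_1$ for $X$ to $t_1$ for $X+P-\infty$. Consequently both
\[
r_{w(u+P,Q)}\,r_{w(u,P)}\quad\text{and}\quad r_{w(u+Q,P)}\,r_{w(u,Q)}
\]
send $\alpha_1$ to the vector $\alpha_1$ attached to $X+P+Q-2\infty$.

All four vectors $w$ lie in the image $\mathcal Z$ of
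$\LL(X-\iota X+P+Q+(g-1)\infty)$. This space has dimension two, because
$H_{g-1}(X)=0$. Hence both products are the identity on $\mathcal Z^\perp$.
Moreover $\alpha_1\notin\mathcal Z^\perp$, since
$\langle\alpha_1,w(u,P)\rangle=(-1)^{g+1}t_1(\iota P)\ne0$ for generic $P$.

So the two products agree on a hyperplane. An isometry which fixes a hyperplane
pointwise is the identity or a reflection, and both products have determinant
one. Therefore they are equal. The operators $\hat h$ generate $\End\Sm$, so
Eq.(\ref{exch}) follows.

(c) Near $B_i$ we use $\eta$ as the local parameter, so that
$\xi-e_i=\eta^2/f'(e_i)+O(\eta^4)$. Lemma 3(a) gives
\[
w(e_i)=\frac{\eta\,\kappa_i(P)}{\xi-e_i}=(-1)^{g+1}f'(e_i)+O(\eta).
\]
For $j\ne i$,
\begin{equation}
w(e_j)=\eta\,\frac{\alpha_1(e_i)\alpha_2(e_j)-\alpha_2(e_i)\alpha_1(e_j)}{e_j-e_i}
+O(\eta^2).
\label{first}
\end{equation}
This proves (c).

(d) Let $\mathcal G$ be the generated group, in the real or the complex case. Let
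$\mathfrak g$ be the set of velocities at the identity of analytic curves in
$\mathcal G$. It is a vector space stable under conjugation by $\mathcal G$. By (c),
$\mathcal G$ contains every $-r_{\varepsilon_j}$.

The numerator in Eq.(\ref{first}) vanishes only if a non-zero element of
$H_{g+1}(X)$ vanishes at $B_i$ and $B_j$. This means
$2u+\Omega_i+\Omega_j\in\Theta$. Choose $u$ for which this never happens. In the real
case this is possible because the real points are Zariski dense in $J$.

The curve $\eta\mapsto r_{w(u,P)}r_{\varepsilon_i}$ then has the velocity
$\sum_{j\ne i}\lambda_j\,\varepsilon_i\wedge\varepsilon_j$, with all $\lambda_j\ne0$.
Conjugation by $-r_{\varepsilon_j}$ changes the sign of the $j$-th term only. Hence
every $\varepsilon_i\wedge\varepsilon_j$ lies in $\mathfrak g$, and
$\mathfrak g={\rm so}(E)$. By the inverse function theorem, $\mathcal G$ contains a
neighbourhood of the identity, and so it contains the identity component.
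\end{proof}

A generic $v\in J$ is uniquely $[P_1+\dots+P_g-g\infty]$. The product
\[
G(u+P_1+\dots+P_{g-1},P_g)\cdots G(u+P_1,P_2)\,G(u,P_1)
\]
sends $\Psi(u)$ to a multiple of $\Psi(u+v)$. By Eq.(\ref{exch}), it defines an
element of SO($E$) which is independent of the order of the $P_a$. Thus the
general addition formula is a transformation in SO($2g+1$).

The shift by one point is the B\"acklund transformation of Kuznetsov and
Vanhaecke \cite{KV}, here realized on the spinor. The idea used in (b), that
reflections in four coplanar vectors close up, is familiar from circular nets
\cite{BS}.

\subsection{The half-period addition formulae for genus two}

Let $g=2$, and let $T_r$ be the elementary symmetric functions of
$e_2,\dots,e_5$. Then
\[
\frac{f(x)}{x-e_1}=m_0+e_1m_1+e_1^2x^2+\tfrac12(e_1T_2-e_1^2T_1)\,x
+\tfrac12(T_4-e_1T_3).
\]
We use the basis $\theta_1,\theta_0,-\theta_0\theta_1,1$, in which $\psi$ has the
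components $(\wp_{22},\wp_{21},\wp_{11},1)$. Theorem 3(c) gives
\[
G(u,B_1)=\begin{pmatrix}
-e_1^2&0&1&e_1^2T_1-e_1T_2\\
0&-e_1^2&-e_1&e_1T_3-T_4\\
T_4-e_1T_3&e_1^2T_1-e_1T_2&e_1^2&0\\
-e_1&-1&0&e_1^2
\end{pmatrix}.
\]
This is exactly the type II matrix $G_{\rm II}$ of \cite{HST1}. The type I matrices
represent the shifts by $\Omega_i+\Omega_j$, so they are proportional to products
of two such matrices.

For $g=2$ the form $\beta$ is symplectic, and
$\beta(Gs,Gs')=\langle w,w\rangle\beta(s,s')$. Hence
$G(u,P)/\sqrt{\langle w,w\rangle}$ lies in Sp(4,$\C$). For real data it lies in
Sp(4,$\R$) precisely when $\langle w,w\rangle>0$. By Theorem 3(d), for real $e_i$
the group generated by the continuous family contains all of Sp(4,$\R$)/$\Z_2$.

\section{Summary and Discussions}

First, we have proved the addition formula (\ref{main}) for an arbitrary shift in
every genus. Its symmetric part is the sum-and-difference formula on the Kummer
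variety. It extends the half-period and duplication formulae of \cite{LT} to
general pairs $(u,v)$. For odd degree models, it extends the formulae of
\cite{Flynn,Stoll} to all $g$. That such a formula is a sum of products reflects
Riemann's theta formula. The new content is the explicit determinants, which
involve neither theta constants nor branch points, together with the exact
constant $(-2)^g$.

Second, we have shown that the whole formula is determined, up to a scalar factor,
by the single Lie algebra element (\ref{Lambda}).

Finally, we have placed the half-period matrices in a continuous family of order
two matrices which satisfy the exchange relation (\ref{exch}). For real branch
points, the resulting connected group is Sp(4,$\R$)/$\Z_2$ in genus two, as
expected in \cite{HST1}. In genus $g$ it is the identity component of SO($g+1,g$),
acting on $2^g$ components through its spin representation.

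We have assumed that $f$ has odd degree and that the characteristic is not two.
The formulae of \cite{Flynn,Stoll} also cover even degree models in low genus, and
we have not treated these.

\appendix
\section{The Pfaffian identity}

The following identity is due to Okada \cite{Okada}. We include a proof to fix the
sign. Let $x_i,a_i,b_i,a'_i,b'_i$ $(1\le i\le2n)$ be independent variables, and put
$(ij)=a_ib_j-a_jb_i$. Let $T$ be the $2n\times2n$ determinant whose $i$-th column is
\[
(a_i,\ b_i,\ x_ia_i,\ x_ib_i,\ \dots,\ x_i^{n-1}a_i,\ x_i^{n-1}b_i)^{T}.
\]
Define $(ij)'$ and $T'$ in the same way from $a'_i,b'_i$. Then
\begin{equation}
\Pf\left(\frac{(ij)\,(ij)'}{x_i-x_j}\right)=\frac{T\,T'}{\Delta_{2n}} .
\end{equation}

The case $n=1$ is clear, and we use induction on $n$. Both sides are antisymmetric
under permutations of the indices. As functions of $x_1$, both vanish at infinity
and have at most simple poles at the $x_j$. So it suffices to compare the residues
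at $x_1=x_2$.

The residue of the left-hand side is $(12)(12)'$ times the Pfaffian on the indices
$3,\dots,2n$. In $T$, put $x_1=x_2$ and subtract $x_2$ times row $r-2$ from row $r$,
for $r=2n,\dots,3$. This gives
\[
T=(12)\prod_{j\ge3}(x_j-x_2)\;T_{3,\dots,2n},
\]
and similarly for $T'$. Also, at $x_1=x_2$,
\[
\frac{\Delta_{2n}}{x_1-x_2}=\prod_{j\ge3}(x_2-x_j)^2\,\Delta_{2n-2}(x_3,\dots,x_{2n}).
\]
The residues therefore agree by the induction hypothesis.

\end{document}
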